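\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[top=1.25in, bottom=1.25in, left=1in, right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cU{\mathcal{U}}
\newcommand\tcM{\widetilde{\mathcal{M}}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cl{\mathrm{cl}}
\newcommand\rank{\mathrm{rank}}
\newcommand\wt{\mathrm{wt}}
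\newcommand\onto{\twoheadrightarrow}
\newcommand\spn[1]{\langle #1\rangle}

\begin{document}

\title{Factorization of quotients of matroids over skew tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extension theory of ordinary matroids rests on two theorems. Crapo's theorem recognizes single-element extensions on rank 2 contractions, and the Edmonds--Higgs theorem writes every quotient as an extension followed by a contraction. Su showed that the first holds for weak matroids over a skew tract exactly when the skew tract satisfies Pathetic Cancellation. We prove that both hold over a hyperfield if and only if it is a field or the Krasner hyperfield. Likewise, skew fields and the Krasner hyperfield are the only stringent skew hyperfields over which quotients factor.

Over the remaining hyperfields with Pathetic Cancellation, and over many other skew tracts, we construct quotients that lower the rank by any prescribed amount and pass through no matroid of intermediate rank. In particular, oriented matroids have indecomposable strong maps of every corank, and a tropical line can be a maximal proper linear subspace of a tropical linear space of any dimension at least two.
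\end{abstract}

\maketitle

\section{Introduction}

A \emph{matroid} records which subsets of a vector configuration are dependent. An \emph{oriented matroid} also records the signs of the dependencies, and a \emph{valuated matroid} (\cite{DW92}) records their absolute values over a non-archimedean field. Baker and Bowler (\cite{BB19}) showed that these objects, together with linear subspaces, are all \emph{matroids over tracts}. Pendavingh (\cite{Pen18}) and Su (\cite{Su23}) removed the assumption that multiplication is commutative.

The combinatorial counterpart of a linear projection is a \emph{quotient}. The basic way to produce a quotient is to make a single-element extension and contract the new element. Su (\cite{Su20}) determined the skew tracts over which single-element extensions have the same local description as for ordinary matroids. Here we ask whether these extensions account for all quotients. Jarra and Lorscheid (\cite[Introduction]{JL24}) posed the problem of finding the ranks, ground sets and tracts for which they do. We determine the coefficients for which the answer is always yes, among all hyperfields covered by Su's theorem. For the others we show that no bound on the length of a step is enough to build all quotients.

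We begin with the known cases and then state the new results.

\subsection{Classical results for matroids, oriented matroids and valuated matroids}
Our references for matroids and oriented matroids are \cite{Oxl92, BLVS+99}.

\subsubsection{Extensions and quotients of matroids}
A single-element extension is described by a function on cocircuits, called its localization. Crapo (\cite{Cra65}) proved for matroids, and Las Vergnas (\cite{LV78}) for oriented matroids, that a function is a localization as soon as it induces one on each rank 2 contraction. We call this statement the \emph{rank 2 criterion}.

A matroid $N$ is a quotient of a matroid $M$ on the same ground set if no circuit of $M$ meets a cocircuit of $N$ in exactly one element. The difference of the ranks is the \emph{corank} of the quotient, and a quotient of corank 1 is \emph{elementary}. The following is the factorization theorem of Edmonds and Higgs.

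\begin{thm}\label{higgs} (\cite{Hig68}, see also \cite[Section 7.3]{Oxl92})
If $N$ is a quotient of a matroid $M$ on $E$, then there is a matroid $\widetilde M$ on a disjoint union $E\cup A$ with $\widetilde M\backslash A=M$ and $\widetilde M/A=N$. Consequently $N$ is obtained from $M$ by a sequence of elementary quotients.
\end{thm}

\subsubsection{Oriented and valuated matroids}
Quotients of oriented matroids are usually called strong maps. Las Vergnas conjectured that they satisfy Theorem~\ref{higgs}, and Richter-Gebert (\cite{RG93}) disproved this. Wu (\cite{Wu18}) then gave a counterexample in which both oriented matroids are realizable, of ranks 4 and 2.

Quotients of valuated matroids are inclusions of tropical linear spaces (\cite{BEZ21}). Whether they factor was asked in \cite{JL24, BLS24, Wan24}. Eur (\cite{Eur26}) recently answered this with a quotient of ranks 4 and 2 on eight elements that has no intermediate valuated matroid of rank 3.

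These examples have small rank, and each concerns a single kind of coefficients. Their direct sums have large corank, but pass through many intermediate matroids. They therefore leave open the possibility that every quotient is composed of quotients of bounded corank.

\subsection{New results for matroids over skew tracts and skew hyperfields}
Let $T$ be a skew tract, and let $\cM$ and $\cN$ be left $T$-matroids on a set $E$. As in \cite{JL24}, we say that $\cN$ is a \textbf{quotient} of $\cM$, and write $\cM\onto\cN$, if each $T$-circuit of $\cM$ is orthogonal to each $T$-cocircuit of $\cN$. We say that $T$ has the \textbf{Factorization Property} if for every quotient $\cM\onto\cN$ of strong left $T$-matroids there is a strong left $T$-matroid $\tcM$ with $\tcM\backslash A=\cM$ and $\tcM/A=\cN$ for some set $A$. Thus Theorem~\ref{higgs} says that the Krasner hyperfield $\mathbb K$ has this property.

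\subsubsection{The classification}
Su (\cite{Su20}) proved that the rank 2 criterion holds for weak $T$-matroids if and only if $T$ satisfies a condition called Pathetic Cancellation. She also introduced the following form of it. A skew hyperfield $F$ satisfies \textbf{strong Pathetic Cancellation} if
\begin{equation}\label{PC}
(x\boxplus y)\cap(a\boxplus b)\subseteq xb\boxplus -ay
\quad\text{for all } a,b,x,y\in F^\times \text{ with } x\in 1\boxplus a,\ y\in -1\boxplus b.
\end{equation}
For commutative hyperfields the two conditions agree, and every stringent skew hyperfield satisfies both (\cite[Section 6]{Su20}).

\begin{thm}\label{classification}
Let $F$ be a skew hyperfield satisfying strong Pathetic Cancellation. The following are equivalent.
\begin{enumerate}[(1)]
\item $F$ is a skew field or the Krasner hyperfield.
\item $F$ has the Factorization Property.
\item For every quotient $\cM\onto\cN$ of strong left $F$-matroids there is a chain $\cM=\cL_0\onto\cL_1\onto\cdots\onto\cL_k=\cN$ of weak left $F$-matroids in which each step lowers the rank by at most one.
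\item Statement (3) holds for quotients of ranks 4 and 2 on eight elements.
\end{enumerate}
\end{thm}

Together with Su's theorem this gives a statement about all hyperfields.

\begin{cor}\label{both}
A hyperfield satisfies both the rank 2 criterion for weak matroids and the Factorization Property if and only if it is a field or the Krasner hyperfield.
\end{cor}

\subsubsection{Irreducible quotients}
A nonzero element $\epsilon$ of a skew hyperfield is \textbf{negligible} if all its positive powers lie in $1\boxplus-1$. Section~\ref{sect.negl} extends this notion to skew tracts. The sign, phase, tropical and triangle hyperfields all have a negligible element different from $1$. We will see that every skew hyperfield satisfying \eqref{PC} has one too, apart from skew fields and $\mathbb K$.

\begin{thm}\label{main}
Let $T$ be a skew tract with a negligible element $\epsilon\neq1$, and let $r,d\geq2$. There is a quotient $\cM\onto\cN$ of strong left $T$-matroids of ranks $r+d$ and $r$, on $d^2+3d+r-2$ elements, for which no weak left $T$-matroid $\cL$ satisfies
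$$\cM\onto\cL\onto\cN\quad\text{and}\quad r<\rank(\cL)<r+d.$$
This remains true if, in the two relations involving $\cL$, orthogonality is required only when the supports meet in at most two elements. For $r=d=2$, eight elements suffice.
\end{thm}

For $d=2$, the oriented and valuated cases are the results of Wu and Eur quoted above. To our knowledge both cases are new for $d\geq3$.

\begin{cor}\label{geometric}
Let $d\geq2$.
\begin{enumerate}[(1)]
\item There is a strong map between realizable oriented matroids of ranks $d+2$ and $2$ that passes through no oriented matroid of intermediate rank.
\item There is a tropical line contained in a tropical linear space of projective dimension $d+1$, with no tropical linear space of intermediate dimension between them. Both can be chosen realizable and with uniform underlying matroids.
\end{enumerate}
\end{cor}

The bound $r\geq2$ cannot be lowered in Theorem~\ref{main}, since a flag consisting of a point and a tropical linear space can always be completed (\cite{Wan24}).

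Figure~\ref{fig} shows the case $r=d=2$. The matroid $\cM$ consists of two points on each side of a skew quadrilateral, and $\cN$ collapses the four sides to four different points of a line. No linear projection does this, because its kernel would contain all four corners. However, the two points on each side can be placed so close together that $T$ does not detect the obstruction. In an intermediate matroid of rank 3, each of the two horizontal sides would determine the same ratio of two entries of a $T$-cocircuit, and we arrange that they give different values. For general $d$ we use one such quadrilateral for each intermediate rank, placed along a flag of subspaces. The quadrilaterals also force the ranks that an intermediate matroid gives to this flag, so that one of them always applies.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,-0.4)--(0,3.4); \draw (5,-0.4)--(5,3.4);
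\draw (-0.4,0)--(5.4,0); \draw (-0.4,3)--(5.4,3);
\draw[fill=white] (0,3) circle (.07); \node[above left] at (0,3) {$p_1$};
\draw[fill=white] (5,3) circle (.07); \node[above right] at (5,3) {$q_1$};
\draw[fill=white] (0,0) circle (.07); \node[below left] at (0,0) {$p_2$};
\draw[fill=white] (5,0) circle (.07); \node[below right] at (5,0) {$q_2$};
\fill (0,1.2) circle (.07); \node[left] at (0,1.2) {$x_0$};
\fill (0,1.8) circle (.07); \node[left] at (0,1.8) {$x_1$};
\fill (5,1.2) circle (.07); \node[right] at (5,1.2) {$y_0$};
\fill (5,1.8) circle (.07); \node[right] at (5,1.8) {$y_2$};
\fill (2.1,3) circle (.07); \node[above] at (2.1,3) {$z_{1,0}$};
\fill (2.9,3) circle (.07); \node[above] at (2.9,3) {$z_{1,1}$};
\fill (2.1,0) circle (.07); \node[below] at (2.1,0) {$z_{2,0}$};
\fill (2.9,0) circle (.07); \node[below] at (2.9,0) {$z_{2,1}$};
\end{tikzpicture}
\caption{The rank 4 matroid on eight elements. The corners form a basis of the ambient space and are not elements.}
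\label{fig}
\end{figure}

\subsection{Structure of the paper}
Section~\ref{sect.back} recalls skew tracts and their matroids and collects the properties of quotients that we need. Section~\ref{sect.negl} uses negligible elements to turn vector configurations over $\Q(t)$ into $T$-matroids. Section~\ref{sect.constr} constructs the quotient of Theorem~\ref{main}, and Section~\ref{sect.irred} proves that theorem and Corollary~\ref{geometric}. Section~\ref{sect.class} proves Theorem~\ref{classification} and Corollary~\ref{both}.

\section{Background}\label{sect.back}

\subsection{Skew hyperfields and skew tracts}

\begin{defn}(\cite{BB19, Pen18})
A \textbf{skew hyperfield} is a set $F=F^\times\cup\{0\}$, where $F^\times$ is a multiplicative group and $0$ is absorbing, with a commutative and associative operation $\boxplus$ whose values are non-empty subsets of $F$, such that:
\begin{enumerate}[(1)]
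\item $0\boxplus a=\{a\}$ for every $a$;
\item for every $a$ there is a unique element $-a$ with $0\in a\boxplus-a$;
\item (Reversibility) $a\in b\boxplus c$ if and only if $c\in a\boxplus-b$;
\item multiplication distributes over $\boxplus$ on both sides.
\end{enumerate}
It is a \textbf{hyperfield} if $F^\times$ is abelian, and it is \textbf{stringent} if $|a\boxplus b|=1$ whenever $a\neq-b$.
\end{defn}

The \textbf{Krasner hyperfield} is $\mathbb K=\{0,1\}$ with $1\boxplus1=\{0,1\}$. The \textbf{sign hyperfield} is $\mathbb S=\{0,1,-1\}$ with $1\boxplus1=\{1\}$ and $1\boxplus-1=\mathbb S$. The \textbf{tropical hyperfield} is $\mathbb T=\mathbb R_{\geq0}$ with $a\boxplus a=[0,a]$ and $a\boxplus b=\{\max(a,b)\}$ for $a\neq b$. Matroids over them are ordinary, oriented and valuated matroids respectively.

\begin{defn}(\cite{BB19, Su23})
A \textbf{skew tract} $T=G\cup\{0\}$ consists of a group $G=T^\times$ and a set $N_G\subseteq\mathbb N[G]$ of formal sums. This set is stable under left and right multiplication by $G$, contains the empty sum, does not contain $1$, and contains $1+g$ for exactly one $g\in G$, which is written $-1$.
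\end{defn}

The element $-1$ is central and has square $1$. For $a,b\in G$ we have $a\notin N_G$, and $a+b\in N_G$ if and only if $b=-a$. Terms equal to $0$ are omitted from formal sums. A skew hyperfield is a skew tract in which $\sum a_i\in N_G$ means $0\in a_1\boxplus\cdots\boxplus a_k$.

\subsection{Matroids over skew tracts}

\begin{nota}
The ground set $E$ is always finite. We write $\underline X$ for the support of $X\in T^E$, and $S\cup e$ for $S\cup\{e\}$. For $X,Y\in T^E$, we write $X\perp Y$ if $\sum_eX(e)Y(e)\in N_G$. For $\cC,\cD\subseteq T^E$, we write $\cC\perp\cD$ if $X\perp Y$ for all $X\in\cC$ and $Y\in\cD$, and $\cC\perp_k\cD$ if this holds whenever $|\underline X\cap\underline Y|\leq k$.
\end{nota}

We use no involution in the product. A reader who prefers one should replace all cocircuits below by their conjugates. The supports of orthogonal vectors never meet in exactly one element. If $\underline X\cap\underline Y=\{e,f\}$ with $e\neq f$, then
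\begin{equation}\label{two}
X\perp Y\iff X(f)^{-1}X(e)=-Y(f)Y(e)^{-1}.
\end{equation}

A \textbf{left} (resp.\ \textbf{right}) \textbf{$T$-signature} of a matroid $M$ is a subset of $T^E$ whose supports are the circuits of $M$, such that the vectors with a given support form a single orbit under left (resp.\ right) multiplication by $T^\times$. We use the following description of $T$-matroids.

\begin{thm}\label{dualpair}(\cite{BB19, Pen18, Su23})
A set $\cC\subseteq T^E$ is the $T$-circuit set of a weak (resp.\ strong) left $T$-matroid with underlying matroid $M$ if and only if it is a left $T$-signature of $M$ and there is a right $T$-signature $\cD$ of $M^*$ with $\cC\perp_3\cD$ (resp.\ $\cC\perp\cD$). In this case $\cD$ is the $T$-cocircuit set.
\end{thm}

For a $T$-matroid $\cM$ we denote these two sets by $\cC(\cM)$ and $\cC^*(\cM)$. Rank, flats and the closure operator $\cl_\cM$ are those of the underlying matroid. From now on all $T$-matroids are left $T$-matroids, and they are weak unless we say otherwise. The results for right $T$-matroids follow by reversing products.

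\subsection{Minors and quotients}
Minors of weak (resp.\ strong) $T$-matroids are weak (resp.\ strong) $T$-matroids (\cite{Su23}). Every $T$-circuit of $\cM/A\backslash B$ is the restriction of a $T$-circuit of $\cM$ that vanishes on $B$, and every $T$-cocircuit of it is the restriction of a $T$-cocircuit of $\cM$ that vanishes on $A$.

\begin{defn}
Let $\cM$ and $\cN$ be $T$-matroids on $E$. We write $\cM\onto\cN$ if $\cC(\cM)\perp\cC^*(\cN)$, and $\cM\onto_2\cN$ if $\cC(\cM)\perp_2\cC^*(\cN)$. A quotient $\cM\onto\cN$ is \textbf{irreducible} if there is no $T$-matroid $\cL$ with $\cM\onto_2\cL\onto_2\cN$ and $\rank(\cN)<\rank(\cL)<\rank(\cM)$.
\end{defn}

The advantage of the weaker relation $\onto_2$ is that it is transitive over every skew tract.

\begin{lem}\label{basic}
\begin{enumerate}[(1)]
\item If $\cM\onto_2\cN$, then $\cl_\cM(S)\subseteq\cl_\cN(S)$ for all $S\subseteq E$.
\item If $\cM\onto_2\cL\onto_2\cN$, then $\cM\onto_2\cN$.
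\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $e\in\cl_\cM(S)\backslash\cl_\cN(S)$. Some circuit of $\cM$ contains $e$ and lies in $S\cup e$, and some cocircuit of $\cN$ contains $e$ and avoids $S$. They meet in exactly one element, which is impossible.

(2) Let $X\in\cC(\cM)$ and $Y\in\cC^*(\cN)$, and put $S=\underline X\backslash\underline Y$. By (1), neither $\cl_\cM(S)$ nor $\cl_\cL(S)$ meets $\underline Y$. In particular $|\underline X\cap\underline Y|\neq1$. Suppose $\underline X\cap\underline Y=\{e,f\}$. Then $e,f\notin\cl_\cL(S)$ and $f\in\cl_\cL(S\cup e)$. So there is $X'\in\cC(\cL)$ with $\{e,f\}\subseteq\underline{X'}\subseteq\underline X$, and there is $Y'\in\cC^*(\cL)$ whose support avoids $S$ and contains $e$, hence also $f$. We have $X\perp Y'$, $X'\perp Y'$ and $X'\perp Y$, and in each case the supports meet in $\{e,f\}$. Now \eqref{two} gives $X\perp Y$.
\end{proof}

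\begin{lem}\label{chain}
Let $\tcM$ be a strong $T$-matroid on $E\cup A$. There is a chain of quotients of strong $T$-matroids from $\tcM\backslash A$ to $\tcM/A$ in which each step lowers the rank by at most one.
\end{lem}

\begin{proof}
Order $A$, let $A_i$ consist of its first $i$ elements, and put $\cL_i=\tcM/A_i\backslash(A\backslash A_i)$. The rank of $\cL_{i+1}$ is that of $\cL_i$ or one less. A $T$-circuit of $\cL_i$ comes from a $T$-circuit of $\tcM$ that vanishes on $A\backslash A_i$, and a $T$-cocircuit of $\cL_{i+1}$ comes from a $T$-cocircuit that vanishes on $A_{i+1}$. The supports of these two meet only inside $E$, so their restrictions to $E$ are orthogonal.
\end{proof}

\section{Negligible Elements}\label{sect.negl}

We need examples that make sense over many skew tracts at once. We obtain them by taking lowest terms of Laurent polynomials, a version of the push-forward construction of \cite{BB19}.

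Let $\cU\subseteq\mathbb Z[t,t^{-1}]$ consist of $0$ and all Laurent polynomials whose term of lowest degree has coefficient $\pm1$. This set is closed under multiplication. Given $\epsilon\in T^\times$, put $[0]=0$, and put $[f]=\pm\epsilon^a$ if $f\in\cU$ has lowest term $\pm t^a$. Then $[fg]=[f][g]$, and all these values commute with each other.

\begin{defn}
An element $\epsilon\in T^\times$ is \textbf{negligible} if $[f_1]+\cdots+[f_k]\in N_G$ whenever $f_1,\dots,f_k\in\cU$ and $f_1+\cdots+f_k=0$.
\end{defn}

For skew hyperfields this agrees with the definition in the introduction.

\begin{lem}\label{powers}
A nonzero element $\epsilon$ of a skew hyperfield is negligible if and only if $\epsilon^a\in1\boxplus-1$ for all $a\geq1$.
\end{lem}

\begin{proof}
($\Rightarrow$): Apply the definition to the three polynomials $1+t^a$, $-1$ and $-t^a$.

($\Leftarrow$): The set $1\boxplus-1$ is stable under negation, so Reversibility gives $1\in1\boxplus\pm\epsilon^a$ for $a\geq1$. Let $f_1,\dots,f_k\in\cU$ be nonzero with sum zero, where $k\geq1$. After multiplying by a power of $t$, we may assume that the lowest degree occurring in them is $0$. The constant terms cancel, so the $f_i$ with a constant term contribute equally many terms $1$ and $-1$, and at least one of each. Every other $f_i$ contributes a term $\pm\epsilon^a$ with $a\geq1$. Adding these other terms one at a time to a term $1$, we get a hypersum that contains $1$. So the full hypersum contains $(1\boxplus-1)\boxplus\cdots\boxplus(1\boxplus-1)$, which contains $0$.
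\end{proof}

\begin{example}
The element $-1$ is negligible in $\mathbb S$, in the phase hyperfield $\mathbb C/\mathbb R_{>0}$ and in its quaternionic analogue $\mathbb H/\mathbb R_{>0}$. The element $1/2$ is negligible in $\mathbb T$ and in the triangle hyperfield of \cite{Vir10}, where $1\boxplus1=[0,2]$. If $K$ is a nontrivially valued field with maximal ideal $\mathfrak m$, then every nonzero element of $\mathfrak m^n$ gives a negligible element of the hyperfield $K/(1+\mathfrak m^n)$. In all these cases the element is different from $1$.
\end{example}

Fix a negligible element $\epsilon$. A family $v=(v_e)_{e\in E}$ of vectors spanning $\Q(t)^s$ is \textbf{admissible} if all its $s\times s$ minors lie in $\cU$.

\begin{lem}\label{push}
An admissible family $v$ defines a strong $T$-matroid $\cM(v)$ whose underlying matroid is that of $v$, with the following $T$-circuits and $T$-cocircuits.
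\begin{enumerate}[(1)]
\item The $T$-circuits are the left $T^\times$-multiples of the vectors $([c_e])_e$, where $\sum c_ev_e=0$, all $c_e$ lie in $\cU$, and the support of $c$ is a circuit.
\item The $T$-cocircuits are the right $T^\times$-multiples of the vectors $([\phi(v_e)])_e$, where $\phi$ is a linear functional, all $\phi(v_e)$ lie in $\cU$, and the support of $(\phi(v_e))_e$ is a cocircuit.
\end{enumerate}
Moreover, if $\phi$ is any linear functional with all $\phi(v_e)$ in $\cU$, then every $T$-circuit of $\cM(v)$ is orthogonal to $([\phi(v_e)])_e$.
\end{lem}

\begin{proof}
By Cramer's rule, each circuit supports a dependency whose nonzero coefficients are maximal minors up to sign. For each cocircuit, the determinant against a basis of the complementary hyperplane is a functional as in (2). Two dependencies $c,c'$ on the same circuit satisfy $c'_ec_f=c_ec'_f$, so their images in $T^E$ are proportional. The same holds for cocircuits. Hence (1) and (2) describe a left and a right $T$-signature.

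For $c$ as in (1) and any functional $\phi$ with all $\phi(v_e)$ in $\cU$, we have $\sum c_e\phi(v_e)=0$, and so $\sum[c_e][\phi(v_e)]\in N_G$. This proves the last statement. It also shows that the two signatures are orthogonal, so Theorem~\ref{dualpair} applies.
\end{proof}

\section{Construction of the Quotient}\label{sect.constr}

In this section and the next we fix a skew tract $T$, a negligible element $\epsilon\neq1$ and an integer $d\geq2$.

\subsection{The two configurations}
Denote the standard basis of $\Q(t)^{d+2}$ by $x,y,\lambda_1,\dots,\lambda_d$. We write $\spn S$ for the linear span of $S$, and put $\Lambda_j=\spn{\lambda_1,\dots,\lambda_j}$ and $\Lambda_0=0$. The \textbf{level} of an index $k\in\{1,\dots,2d-2\}$ is $\lceil k/2\rceil$, so each $b\in\{1,\dots,d-1\}$ is the level of exactly two indices. Define
\begin{equation}\label{vec1}
x_0=x,\qquad x_j=x+\xi_j\lambda_j,\qquad y_0=y,\qquad y_j=y+\eta_j\lambda_j\qquad(1\leq j\leq d),
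\end{equation}
and for each index $k$, of level $b$, define
\begin{equation}\label{vec2}
\begin{aligned}
p_k&=x+\alpha_k\lambda_b, &\qquad q_k&=\sigma_ky+\beta_k\lambda_{b+1},\\
z_{k,0}&=p_k+q_k, & z_{k,b}&=z_{k,0}+\zeta_{k,b}\,p_k,\\
z_{k,j}&=z_{k,0}+\zeta_{k,j}\lambda_j\quad(1\leq j<b).
\end{aligned}
\end{equation}
The \textbf{parameters} $\sigma_k,\alpha_k,\beta_k,\xi_j,\eta_j,\zeta_{k,j}$ are powers of $t$, chosen below. The ground set $E$ is the disjoint union of the \textbf{classes}
$$E_x=\{x_0,\dots,x_d\},\qquad E_y=\{y_0,\dots,y_d\},\qquad E_k=\{z_{k,0},\dots,z_{k,b}\}.$$
It has $2(d+1)+2\sum_{b=1}^{d-1}(b+1)=d^2+3d$ elements. Let $v$ be this family of vectors. We use the same symbol for an element and its vector. Note that
\begin{equation}\label{spanEk}
\spn{E_k}=\Lambda_{b-1}+\spn{p_k,q_k},
\end{equation}
and that each class is linearly independent.

The second family $u=(u_e)_{e\in E}$ lies in $\Q(t)^2$ and is constant on classes:
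$$u_e=(1,0)\text{ on }E_x,\qquad u_e=(0,1)\text{ on }E_y,\qquad u_e=(1,\sigma_k)\text{ on }E_k.$$

\subsection{Choice of the parameters}
Give the parameters the \textbf{weights}
$$\wt(\sigma_k)=2k,\qquad\wt(\alpha_k)=\wt(\beta_k)=k,\qquad\wt(\xi_j)=\wt(\eta_j)=\wt(\zeta_{k,j})=4d,$$
and list them as $\tau_1,\dots,\tau_m$. By a \textbf{monomial} we mean a product $\prod\tau_i^{a_i}$ with all $a_i\in\{0,1,-1\}$. Its weight is $\sum a_i\wt(\tau_i)$.

\begin{lem}\label{param}
The parameters can be chosen to be powers of $t$ with the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Different sets of parameters have different products.
\item\label{W2} A monomial of smaller weight has smaller degree in $t$.
\item\label{W3} $[\beta_{2b-1}/\alpha_{2b-1}]\neq[\beta_{2b}/\alpha_{2b}]$ for $1\leq b\leq d-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $C=2^{m+2}d$, and let $\tau_i$ have degree $C\,\wt(\tau_i)+2^id+\delta_i$. Here $\delta_i\in\{0,1\}$, and $\delta_i=0$ unless $\tau_i$ is one of $\alpha_2,\alpha_4,\dots,\alpha_{2d-2}$. Then $\sum\delta_i<d$ and $\sum(2^id+\delta_i)<C/2$.

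The degree of $\prod_{i\in S}\tau_i$ modulo $C$ determines $\sum_{i\in S}2^i$, and hence $S$. This is \ref{W1}. The degree of a monomial differs from $C$ times its weight by less than $C/2$, which gives \ref{W2}. Finally, changing the $\delta_i$ belonging to $\alpha_{2b}$ multiplies $[\beta_{2b}/\alpha_{2b}]$ by $\epsilon^{\pm1}\neq1$. So for each $b$ one of the two choices gives \ref{W3}.
\end{proof}

We fix such a choice. The $\sigma_k$ are then distinct, so the classes are exactly the hyperplanes of the matroid of $u$.

\subsection{The quotient}

\begin{prop}\label{quot}
The families $v$ and $u$ are admissible, and $\cM(v)\onto\cM(u)$.
\end{prop}

We first treat the minors of $v$.

\begin{lem}\label{adm}
Every maximal minor of $v$ is a polynomial in $t$ with coefficients in $\{0,1,-1\}$.
\end{lem}

\begin{proof}
Form an acyclic directed graph whose vertices are the basis vectors, the vectors $p_k$ and $q_k$, and the elements of $E$, where $x_0=x$ and $y_0=y$. By \eqref{vec1} and \eqref{vec2}, each vertex other than a basis vector is defined as a combination of two earlier vertices. Draw an edge to it from each of these two, labelled by the coefficient. The coordinates of a vertex are then the sums, over paths from the basis vectors, of the products of the labels. By Lindstr\"om's lemma (\cite{Lin73}), the minor on a set $B\subseteq E$ is a signed sum of such products, over all systems of vertex-disjoint paths from the basis vectors onto $B$.

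Each parameter labels exactly one edge. The remaining edges are
$$x\to x_j,\quad y\to y_j,\quad x\to p_k,\quad p_k\to z_{k,0},\quad q_k\to z_{k,0},\quad z_{k,0}\to z_{k,j}\qquad(j\geq1).$$
They have label $1$, and as undirected edges they form a forest. Suppose two path systems onto $B$ use the same parameters. The difference of the indicator functions of their edge sets is a circulation supported on this forest, so it is zero and the systems coincide. By \ref{W1}, different systems therefore contribute different powers of $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{quot}]
The family $v$ spans, so it is admissible by Lemma~\ref{adm}. The nonzero minors of $u$ are $\pm1$, $\pm\sigma_k$ and $\sigma_l-\sigma_k$, so $u$ is admissible too.

The $T$-cocircuits of $\cM(u)$ that vanish on $E_x$, $E_y$ and $E_k$ come from the functionals
$$\psi_x(a_1,a_2)=a_2,\qquad\psi_y(a_1,a_2)=a_1,\qquad\psi_k(a_1,a_2)=a_2-\sigma_ka_1.$$
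By the last statement of Lemma~\ref{push}, it suffices to find for each class $E_c$ a functional $\phi_c$ on $\Q(t)^{d+2}$ such that
\begin{equation}\label{match}
\phi_c\text{ vanishes on }E_c,\text{ and }\phi_c(e)\text{ has the same lowest term as }\psi_c(u_e)\text{ for }e\in E\backslash E_c,
\end{equation}
with all these values in $\mathbb Z[t,t^{-1}]$.

Let $\phi_x$ be the $y$-coordinate. Then $\phi_x(e)=\psi_x(u_e)$ for all $e$. Let $\phi_y$ be the $x$-coordinate. Then $\phi_y(e)=\psi_y(u_e)$, except that the last element $z_{k,b}$ of $E_k$ has value $1+\zeta_{k,b}$ in place of $1$. So \eqref{match} holds in both cases.

Now let $k$ be an index of level $b$. Define
$$\phi_k(x)=-\sigma_k,\qquad\phi_k(y)=1,\qquad\phi_k(\lambda_b)=\sigma_k/\alpha_k,\qquad\phi_k(\lambda_{b+1})=-\sigma_k/\beta_k,$$
and $\phi_k(\lambda_j)=0$ for all other $j$. This functional vanishes on $p_k$, $q_k$ and $\Lambda_{b-1}$, hence on $E_k$. Each nonzero $\phi_k(\lambda_j)$ is, up to sign, a monomial of weight $k$. Substituting in \eqref{vec1} and \eqref{vec2}, we find that $\phi_k(e)-\psi_k(u_e)$ is a signed sum of monomials with the weights shown in Table~\ref{tab}.

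\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}\hline
class of $e$ & $\psi_k(u_e)$ & least weight in $\psi_k(u_e)$ & weights in $\phi_k(e)-\psi_k(u_e)$\\ \hline
$E_x$ & $-\sigma_k$ & $2k$ & at least $4d$\\ \hline
$E_y$ & $1$ & $0$ & at least $4d$\\ \hline
$E_l$, $l\neq k$ & $\sigma_l-\sigma_k$ & $2\min(k,l)$ & $k+l$, or at least $4d$\\ \hline
\end{tabular}
\smallskip
\caption{}
\label{tab}
\end{table}

The terms of weight $k+l$ are those of the form $\alpha_l\phi_k(\lambda_j)$ or $\beta_l\phi_k(\lambda_j)$. Every other term is one of the parameters $\xi_j,\eta_j,\zeta_{l,j}$ times a monomial of nonnegative weight. Since $k+l>2\min(k,l)$ and $4d>2k$, property \ref{W2} gives \eqref{match}.
\end{proof}

\section{Irreducibility}\label{sect.irred}

Put $\cM=\cM(v)$ and $\cN=\cM(u)$. The main result of this section is the following.

\begin{thm}\label{irred}
The quotient $\cM\onto\cN$ is irreducible.
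\end{thm}

The proof uses three lemmas. Throughout, $\cL$ is a $T$-matroid with $\cM\onto_2\cL\onto_2\cN$, and $\rho$ and $\cl$ are its rank function and closure operator. Lemma~\ref{basic}(1) has two consequences that we use repeatedly. First, an element of $E$ that lies in $\spn S$ lies in $\cl(S)$. Second, $\cL$ has no loops and every class is a flat of $\cL$.

For $0\leq j\leq d$ and $1\leq b\leq d-1$, put
$$A_j=\{x_0,\dots,x_j\},\qquad B_j=\{y_0,\dots,y_j\},\qquad B'_b=B_{b-1}\cup y_{b+1}.$$

\begin{lem}\label{transfer}
We have $\rho(A_j)=\rho(B_j)$ for all $j$. If $k$ has level $b$, then $\rho(A_b)=\rho(E_k)=\rho(B'_b)$.
\end{lem}

\begin{proof}
Let $S$ and $S'$ be subsets of two different classes, and suppose that $\spn{S\cup e'}=\spn{S'\cup e}$ for some $e\in S$ and $e'\in S'$. Then $\cl(S\cup e')=\cl(S'\cup e)$. Since classes are flats, this set has rank $\rho(S)+1=\rho(S')+1$. So the lemma follows from the identities
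\begin{align*}
\spn{A_j\cup y_0}&=\Lambda_j+\spn{x,y}=\spn{B_j\cup x_0},\\
\spn{A_b\cup z_{k,0}}&=\Lambda_{b-1}+\spn{x,p_k,q_k}=\spn{E_k\cup x_0},\\
\spn{B'_b\cup z_{k,0}}&=\Lambda_{b-1}+\spn{y,p_k,q_k}=\spn{E_k\cup y_0},
\end{align*}
which come from \eqref{vec1}, \eqref{vec2} and \eqref{spanEk}.
\end{proof}

\begin{lem}\label{indep}
Suppose that $\cL$ has rank $b+2$, where $1\leq b\leq d-1$. Then $A_b$, $B'_b$, $E_{2b-1}$ and $E_{2b}$ are independent in $\cL$.
\end{lem}

\begin{proof}
Put $n_j=\rho(A_j)=\rho(B_j)$. Then $n_0=1$ and $n_j-n_{j-1}\in\{0,1\}$. Suppose $n_j=n_{j-1}$ for some $1\leq j\leq d-1$. By Lemma~\ref{transfer}, $\rho(B'_j)=n_j=\rho(B_{j-1})$. So $y_{j+1}\in\cl(B_{j-1})$, and $n_{j+1}=n_j$. Thus the sequence $(n_j)$ rises by one at each step up to some point and is constant afterwards.

The set $A_d\cup y_0$ spans $\cM$, hence $\cL$, so $n_d=b+1$. It follows that $n_b=b+1$. By Lemma~\ref{transfer}, each of the four sets has rank $b+1$, which is also its size.
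\end{proof}

The third lemma is the only place where the $T$-cocircuits of $\cN$ enter through their entries and not just their supports. Relations of this multiplicative kind are familiar from the Tutte group of Dress and Wenzel (\cite{DW89}).

\begin{lem}\label{cocycle}
Suppose that $\cL$ has rank $b+2$. For $i=1,2,3$, let $S_i\cup f_i$ be an independent set of $\cL$ of size $b+1$, with $f_i\notin S_i$, and let $e_i\in S_i$. Assume that these three sets lie in three different classes, and that $S_j\subseteq\cl(S_i\cup e_j)$ for all $i\neq j$.

Then for $i\neq j$ the set $H_{ij}=\cl(S_i\cup S_j)$ is a hyperplane of $\cL$ containing neither $f_i$ nor $f_j$. If $Y_{ij}=Y_{ji}$ is a $T$-cocircuit of $\cL$ with zero set $H_{ij}$, and $\gamma_{ij}=Y_{ij}(f_i)Y_{ij}(f_j)^{-1}$, then
$$\gamma_{12}=\gamma_{13}\,\gamma_{32}.$$
\end{lem}

\begin{proof}
In this proof $\{i,j,l\}=\{1,2,3\}$. Since classes are flats, $S_i\cup\{f_i,e_j\}$ is a basis of $\cL$. Hence $H_{ij}=\cl(S_i\cup e_j)$ is a hyperplane that avoids $f_i$, and by symmetry it avoids $f_j$. The ratio $\gamma_{ij}$ does not change when $Y_{ij}$ is multiplied by a scalar on the right.

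\textbf{Case 1:} $e_l\in H_{ij}$ for some $i,j,l$. Then $H_{il}=\cl(S_i\cup e_l)$ and $H_{jl}=\cl(S_j\cup e_l)$ are contained in $H_{ij}$, so the three hyperplanes coincide. We can use the same $T$-cocircuit for all three, and the identity follows.

\textbf{Case 2:} $e_l\notin H_{ij}$ for all $i,j,l$. Let $W$ be a $T$-circuit of $\cN$ with support $\{e_1,e_2,e_3\}$. Scale each $Y_{ij}$ on the right so that $W(e_l)Y_{ij}(e_l)=1$.

The set $S_i\cup\{e_j,e_l\}$ is a basis of $\cL$. Let $X_i$ be a $T$-circuit of $\cL$ supported on the fundamental circuit of $f_i$ with respect to this basis. The intersection $\underline{X_i}\cap\underline{Y_{ij}}$ contains $f_i$ and is contained in $\{f_i,e_l\}$, so it equals $\{f_i,e_l\}$. In the same way $e_j\in\underline{X_i}$.

Take a $T$-cocircuit of $\cN$ whose zero set is the class of $e_i$. Its support meets both $\underline{X_i}$ and $\underline W$ in $\{e_j,e_l\}$, and it is orthogonal to both $X_i$ and $W$. By \eqref{two},
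$$X_i(e_l)^{-1}X_i(e_j)=W(e_l)^{-1}W(e_j).$$
So we can scale $X_i$ on the left to agree with $W$ at both $e_j$ and $e_l$. Then $X_i\perp Y_{ij}$ gives
$$X_i(f_i)Y_{ij}(f_i)=-W(e_l)Y_{ij}(e_l)=-1.$$
Thus $Y_{ij}(f_i)=-X_i(f_i)^{-1}$ does not depend on $j$. Calling this element $c_i$, we have $\gamma_{ij}=c_ic_j^{-1}$, and the identity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irred}]
Suppose that $\cL$ has rank $b+2$ with $1\leq b\leq d-1$, and let $k$ be either index of level $b$. Take
\begin{align*}
S_1&=A_{b-1}, & e_1&=x_0, & f_1&=x_b,\\
S_2&=B_{b-1}, & e_2&=y_0, & f_2&=y_{b+1},\\
S_3&=E_k\backslash z_{k,b}, & e_3&=z_{k,0}, & f_3&=z_{k,b}.
\end{align*}
The sets $S_i\cup f_i$ are independent by Lemma~\ref{indep}. We have $\spn{S_i}=\Lambda_{b-1}+\spn{e_i}$ for each $i$, so $S_j\subseteq\cl(S_i\cup e_j)$. Hence Lemma~\ref{cocycle} applies.

We compute $\gamma_{13}$ and $\gamma_{32}$ from $\cM$. Write $\xi=\xi_b$, $\eta=\eta_{b+1}$ and $\zeta=\zeta_{k,b}$. We have $f_3=e_3+\zeta p_k=(1+\zeta)e_3-\zeta q_k$. Substituting $\lambda_b=(f_1-e_1)/\xi$ in $p_k$ and $\lambda_{b+1}=(f_2-e_2)/\eta$ in $q_k$, we get the dependencies
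\begin{align}
f_3-\frac{\zeta\alpha_k}{\xi}f_1-e_3-\zeta\Big(1-\frac{\alpha_k}{\xi}\Big)e_1&=0,\label{dep1}\\
f_3+\frac{\zeta\beta_k}{\eta}f_2-(1+\zeta)e_3+\zeta\Big(\sigma_k-\frac{\beta_k}{\eta}\Big)e_2&=0.\label{dep2}
\end{align}
By \ref{W2}, all coefficients are nonzero elements of $\cU$. The triples $f_1,e_1,e_3$ and $f_2,e_2,e_3$ are linearly independent, so both supports are circuits. By Lemma~\ref{push}, both dependencies give $T$-circuits of $\cM$.

The support of \eqref{dep1} meets $\underline{Y_{13}}$ in $\{f_1,f_3\}$, and the support of \eqref{dep2} meets $\underline{Y_{23}}$ in $\{f_2,f_3\}$. Since $\cM\onto_2\cL$, we obtain
$$Y_{13}(f_3)=[\zeta\alpha_k/\xi]\,Y_{13}(f_1),\qquad Y_{23}(f_3)=-[\zeta\beta_k/\eta]\,Y_{23}(f_2).$$
So $\gamma_{13}=[\zeta\alpha_k/\xi]^{-1}$ and $\gamma_{32}=-[\zeta\beta_k/\eta]$, and Lemma~\ref{cocycle} gives
$$\gamma_{12}=-[\xi/\eta]\,[\beta_k/\alpha_k].$$
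The elements $\gamma_{12}$, $\xi$ and $\eta$ are the same for $k=2b-1$ and for $k=2b$. This contradicts \ref{W3}.
\end{proof}

We can now prove the results of the introduction that concern irreducible quotients.

\begin{proof}[Proof of Theorem~\ref{main}]
For $r=2$, combine Proposition~\ref{quot} and Theorem~\ref{irred}.

For $r>2$, add the same $r-2$ coloops to $\cM$ and to $\cN$. The result is again a quotient, since the new cocircuits are singletons that meet no circuit. By Lemma~\ref{basic}(1), the new elements are coloops of any intermediate $T$-matroid. Deleting them gives a $T$-matroid of intermediate rank between $\cM$ and $\cN$, which is impossible.

Finally let $r=d=2$. Remove $x_2$ and $y_1$ from both families, leaving eight elements. The families still span, and the proof of Proposition~\ref{quot} is unchanged. Suppose that an intermediate $\cL$ has rank 3. The second statement of Lemma~\ref{transfer} does not involve the removed elements, so $A_1$, $B'_1$, $E_1$ and $E_2$ have the same rank in $\cL$. Since $A_1\cup B'_1$ spans, this rank is 2. This is the conclusion of Lemma~\ref{indep}, and the proof of Theorem~\ref{irred} applies with $b=1$.
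\end{proof}

\begin{proof}[Proof of Corollary~\ref{geometric}]
(1) Take $T=\mathbb S$ and $\epsilon=-1$. Then $[f]$ is the sign of $f(t)$ for negative real $t$ close to $0$. Substituting such a value of $t$ in $v$ and $u$ realizes $\cM$ and $\cN$.

(2) Take $T=\mathbb T$ and $\epsilon=1/2$. Then $[f]=|f|$, where $|\cdot|$ is the $t$-adic absolute value on $\Q(t)$ with $|t|=1/2$. Quotients correspond to inclusions of tropical linear spaces (\cite{BEZ21, JL24}), so it remains to make the underlying matroids uniform. Every spanning family over $\Q(t)$ defines a valuated matroid, and by the ultrametric inequality its circuits are orthogonal to the absolute values of any linear functional.

Choose vectors $g_e\in\Q^{d+2}$, any $d+2$ of which are independent, and distinct numbers $h_e\in\Q$. For a large integer $R$, put
$$v'_e=v_e+t^Rg_e,\qquad u'_e=u_e+t^Rh_e(1,1).$$
Each maximal minor of either family is the value at $t^R$ of a fixed nonzero polynomial over $\Q(t)$. So for large $R$ the valuated matroids $\cM_R$ and $\cN_R$ of these families are uniform.

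We check that $\cM_R\onto\cN_R$ for large $R$. The cocircuit of $\cN_R$ that vanishes at $e\in E_c$ is $f\mapsto|\det(u'_e,u'_f)|$. We have $\det(u_e,\cdot)=\pm\psi_c$. Extend the independent set $E_c$ to a basis $B$ of $v$, which is also a basis of $v'$ for large $R$. Define a functional $\phi'$ by
$$\phi'(v'_f)=\det(u'_e,u'_f)\ \text{ for }f\in E_c,\qquad\phi'(v'_f)=\phi_c(v_f)\ \text{ for }f\in B\backslash E_c.$$
As $R\to\infty$, the values on $E_c$ tend to $0$, so $\phi'\to\phi_c$. For $f\notin E_c$, it follows that $\phi'(v'_f)\to\phi_c(v_f)$, while $\det(u'_e,u'_f)\to\pm\psi_c(u_f)$. By \eqref{match}, these two limits are nonzero and have the same absolute value. Hence for large $R$ we have $|\phi'(v'_f)|=|\det(u'_e,u'_f)|$ for all $f\in E$, as required.

Suppose that for infinitely many $R$ there is a valuated matroid $\cL_R$ of intermediate rank between $\cM_R$ and $\cN_R$. Scale its Pl\"ucker vector to have largest entry $1$. Along a subsequence, the rank is constant and these vectors converge to a nonzero vector. The Pl\"ucker vectors of $\cM_R$ and $\cN_R$ converge to those of $\cM$ and $\cN$. Valuated matroids and their quotients are defined by the tropical Pl\"ucker and incidence relations (\cite{BEZ21}). Each of these says that a maximum is attained twice, which is a closed condition. So the limit is a valuated matroid of intermediate rank between $\cM$ and $\cN$, contradicting Theorem~\ref{irred}.
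\end{proof}

\section{Skew Hyperfields with the Factorization Property}\label{sect.class}

We now prove Theorem~\ref{classification}. In view of Theorem~\ref{main}, the remaining work is the following algebraic statement.

\begin{prop}\label{trichotomy}
Let $F$ be a skew hyperfield satisfying strong Pathetic Cancellation. Then $F$ is a skew field, or $F=\mathbb K$, or $F$ has a negligible element different from $1$.
\end{prop}

We prepare the proof with two lemmas on the set $I=1\boxplus-1$. In both, $F$ satisfies \eqref{PC}. Recall that $I=-I$, and that $a\in I$ if and only if $1\in1\boxplus a$.

\begin{lem}\label{mult}
The set $I$ is closed under multiplication.
\end{lem}

\begin{proof}
Let $a,y\in I$ be nonzero, and apply \eqref{PC} with $x=b=1$. The hypotheses $x\in1\boxplus a$ and $y\in-1\boxplus b$ hold, and $1\in(1\boxplus y)\cap(a\boxplus1)$. Hence $1\in1\boxplus-ay$, and so $ay\in I$.
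\end{proof}

There are many hyperfields with $I=\{0,1\}$, arising from projective geometries (\cite{CC11}). Pathetic Cancellation excludes all but one of them.

\begin{lem}\label{krasner}
If $I=\{0,1\}$, then $F=\mathbb K$.
\end{lem}

\begin{proof}
We have $-1=1$ and $g\boxplus g=\{0,g\}$ for all $g$. Let $g,h\in F^\times$ be distinct. We first show:
\begin{equation}\label{line}
g\boxplus h\text{ contains none of }0,g,h,\text{ and has at least two elements.}
\end{equation}
The first part follows from Reversibility. For the second, let $w\in g\boxplus h$. Since $g\in g\boxplus g$, we have $w\in g\boxplus(g\boxplus h)$, so $w\in g\boxplus w'$ for some $w'\in g\boxplus h$. By the first part, $w'\notin\{0,g\}$, and therefore $w\neq w'$.

Suppose that there is an element $a\in F\backslash\{0,1\}$, and let $b\in1\boxplus a$. Then $b\notin\{0,1,a\}$ and $a\in1\boxplus b$. Applying \eqref{PC} with $x=b$ and $y=a$ gives
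$$a\boxplus b\subseteq a^2\boxplus b^2.$$
By \eqref{line} there are distinct nonzero elements $c,c'\in a\boxplus b$. Both lie in $a^2\boxplus b^2$, so $a^2\neq b^2$. Since $b^2\in c\boxplus a^2$, we have
$$c'\in a^2\boxplus b^2\subseteq c\boxplus(a^2\boxplus a^2)=\{c\}\cup(c\boxplus a^2).$$
So $c'\in c\boxplus a^2$, and hence
$$a^2\in c\boxplus c'\subseteq(a\boxplus a)\boxplus(b\boxplus b)=\{0,a,b\}\cup(a\boxplus b).$$
Now $a^2\notin\{0,a\}$. Also $a^2\notin a^2\boxplus b^2$ by \eqref{line}, so $a^2\notin a\boxplus b$. Therefore $b=a^2$. As $b$ was an arbitrary element of $1\boxplus a$, this set is a singleton, which contradicts \eqref{line}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{trichotomy}]
Suppose $I=\{0\}$. If $c,c'\in a\boxplus b$, then $c\boxplus-c'\subseteq(a\boxplus-a)\boxplus(b\boxplus-b)=\{0\}$, so $c=c'$. Thus addition is single-valued and $F$ is a skew field. If $I=\{0,1\}$, then $F=\mathbb K$ by Lemma~\ref{krasner}. Otherwise $I$ contains an element $\epsilon\notin\{0,1\}$, which is negligible by Lemmas~\ref{mult} and~\ref{powers}.
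\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
(1) $\Rightarrow$ (2): For $\mathbb K$ this is Theorem~\ref{higgs}. Let $F$ be a skew field. An $F$-matroid $\cM$ on $E$ corresponds to a left subspace $V_\cM\subseteq F^E$. Its circuits and cocircuits are the nonzero vectors of minimal support in $V_\cM$ and in $V_\cM^\perp$, and they span these spaces. So $\cM\onto\cN$ means $V_\cM\subseteq V_\cN$. Choose vectors $(w_a)_{a\in A}$ that form a basis of $V_\cN$ modulo $V_\cM$. Let $\tcM$ correspond to the subspace of $F^E\times F^A$ spanned by $V_\cM\times0$ and the vectors $(w_a,\mathbf 1_a)$, where $\mathbf 1_a$ is the unit vector at $a$. Its intersection with $F^E\times0$ is $V_\cM\times0$, and its projection to $F^E$ is $V_\cN$. So $\tcM\backslash A=\cM$ and $\tcM/A=\cN$.

(2) $\Rightarrow$ (3): This is Lemma~\ref{chain}.

(3) $\Rightarrow$ (4): This is a special case.

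(4) $\Rightarrow$ (1): Suppose that (1) fails. By Proposition~\ref{trichotomy} and Theorem~\ref{main}, there is an irreducible quotient $\cM\onto\cN$ of strong $F$-matroids of ranks 4 and 2 on eight elements. A chain as in (3) has a member $\cL$ of rank 3. Lemma~\ref{basic}(2) gives $\cM\onto_2\cL\onto_2\cN$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{both}]
By \cite{Su20}, a hyperfield satisfies the rank 2 criterion for weak matroids if and only if it satisfies \eqref{PC}. Fields and $\mathbb K$ are stringent, so they satisfy \eqref{PC}. The corollary now follows from Theorem~\ref{classification}.
\end{proof}

Since stringent skew hyperfields satisfy \eqref{PC}, we obtain a dichotomy for them.

\begin{cor}
Let $F$ be a stringent skew hyperfield. If $F$ is a skew field or $\mathbb K$, then every quotient of $F$-matroids is an extension followed by a contraction. Otherwise there are irreducible quotients of strong $F$-matroids of ranks $r+d$ and $r$ for all $r,d\geq2$.
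\end{cor}

\begin{remark}
Theorem~\ref{main} does not assume Pathetic Cancellation. For example, it applies to the phase hyperfield, which does not have that property (\cite{Su20}). The skew hyperfields left undecided are those that fail \eqref{PC} and have no negligible element other than $1$. An example is $\Q/\{\pm1\}$. We do not know whether any of them has the Factorization Property.
\end{remark}

\end{document}
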